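# Atomic expressions beyond core double cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Ko, Libedinsky and Patimo proved that every core double coset in a Coxeter group is a product of atoms. They left open which other cosets are such products, and how to present the category $\mathcal{AC}$ that these products form. We extend their theorem to non-core cosets, with necessary and sufficient criteria for two infinite families in type $A$. We then show that membership in $\mathcal{AC}$ is NP-complete in general, even for bounded block sizes. We also show that $\mathcal{AC}$ has no presentation by relations of bounded rank, and we determine in every finite irreducible type when the relations they proposed suffice.

## 1. Introduction

### 1.1 Notation

Let $(W,S)$ be a Coxeter system and $*$ the Demazure product. All subsets $I\subseteq S$ below are *finitary*: $W_I$ is finite, with longest element $w_I$. An $(I,J)$-coset $p\in W_I\backslash W/W_J$ has a maximal element $\bar p$, and cosets compose by $\overline{p*q}=\bar p*\bar q$ [EK]. The coset $p$ is *core* if $W_Iw=wW_J$ for $w\in p$.

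For $s\notin I$ with $M=I\cup\{s\}$ finitary, put $I'=w_MIw_M$. The *atom* $a=a(I,s)=[I,M,I']$ is the $(I,I')$-coset containing $w_M$. We call $M$ its *middle set*, write $a^{-1}=[I',M,I]$, and call $a$ a *loop* if $I'=I$.

A *word* is a composable sequence of atoms $[I_0,M_1,I_1]\cdots[I_{m-1},M_m,I_m]$. Its *value* is the product $p$ of these atoms. It is *reduced* if
$$\ell(\bar p)=\ell(w_{I_0})+\sum_t\big(\ell(w_{M_t})-\ell(w_{I_t})\big).$$
Its *rank* is $|\bigcup_t M_t\setminus I_0|$. This equals $|\operatorname{supp}(\bar p)\setminus I_0|$, so both sides of a valid relation have the same rank. The values of all words form the category $\mathcal{AC}$.

### 1.2 Previous results

**(K1)** [EKLP, Theorem 1.8 and §§2.4–2.6] A coset is the value of a reduced word if and only if it is core. If $p$ is a core $(I,J)$-coset and $s\notin I$ is a left descent of $\bar p$, then some reduced word for $p$ begins with $a(I,s)$. The symmetric statement holds on the right.

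**(K2)** [Ko, Theorem 1.8] Two reduced words with the same value are related by *atomic braid relations*. The two sides of such a relation are reduced words of equal length and rank two, whose value contains the longest element of its support.

Minimal representatives of core cosets are morphisms in the groupoid of Brink and Howlett [BH]. Garnier, Heng, Licata and Yacobi [GHLY] extended (K2) beyond finitary subsets, and Dyer and Gimenez [DG] developed root systems for this groupoid. These results concern only core cosets.

The category $\mathcal{AC}$ also contains non-core cosets, and [EKLP] leaves three questions about it open.

1. Which cosets are products of atoms? (§2.7 there.)
2. What is a presentation of $\mathcal{AC}$? (§1.5 there; see also [Ko, §6].)
3. In type $A$, do the following relations suffice? (§3.6 there.)
$$\text{the braid relations},\qquad aa^{-1}a=a,\qquad aa=a\ \text{ for loops } a.\tag{R}$$

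The authors note that (R) suffices when all blocks have the same size. I know of no later progress on these questions.

### 1.3 New results

Let $c$ be a core $(K,L)$-coset with a nonempty reduced word $[K_0,M_1,K_1]\cdots[K_{m-1},M_m,K_m]$. Let $I\subseteq K$ and $J\subseteq L$. An *$(I,J)$-refinement* of this word is a sequence $I=I_0,I_1,\dots,I_m=J$ with $I_t\subseteq K_t$ such that $W_{I_{t-1}}$ and $W_{I_t}$ are conjugate in $W_{M_t}$. In type $A$, the permutation of blocks induced by $c$ is called its *squashed permutation* [EKLP].

**Theorem A.** *Let $p$ be the $(I,J)$-coset containing $\bar c$.*

1. *In any Coxeter group, if the word has an $(I,J)$-refinement, then $p\in\mathcal{AC}$.*
2. *If $W=S_n$ and the squashed permutation of $c$ avoids $321$, then the converse holds.*

Part (1) is a short consequence of (K1), and part (2) is the substantial statement. The next theorem answers Question 1 completely in type $A$ when $|I|=1$. We use one-line notation and write $\operatorname{pos}(x)=w^{-1}(x)$.

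**Theorem B.** *Let $p$ be an $(\{s_i\},\{s_j\})$-coset in $S_n$, and put $w=\bar p$, $A=\{i,i+1\}$ and $B=\{w(j),w(j+1)\}$. Suppose $p$ is not core, that is, $A\ne B$. Then $p\in\mathcal{AC}$ if and only if both of the following hold.*

* **(a)** *Each of the sets $Q_1=\{x\ge i:\operatorname{pos}(x)\le j+1\}$ and $Q_2=\{x\le i+1:\operatorname{pos}(x)\ge j\}$ contains a pair inverted in $w$.*
* **(b)** *There are $e\notin A$ and $e'\notin B$ such that $A\cup\{e\}$ and $B\cup\{e'\}$ are decreasing subsequences of $w$, with $e\neq e'$ if $A\cup B$ forms the pattern $3412$.*

For example, take $w=4231$ and $i=1$. The coset with $j=1$ is a product of atoms, and the coset with $j=3$ is not.

Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable criterion covers all cosets.

**Theorem C.** *Given $I$, $J$ and $w\in S_n$ in one-line notation, it is NP-complete to decide whether $W_IwW_J\in\mathcal{AC}$. This remains true when all block sizes of $I$ and $J$ lie in a certain fixed set of fourteen integers.*

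The relations (R) have rank at most two. No bound on the rank is possible in a presentation of $\mathcal{AC}$.

**Theorem D.** *Fix positive integers $a<b$. The part of $\mathcal{AC}$ in type $A$ with block sizes in $\{a,b\}$ has no presentation, with the atoms as generators, by relations of bounded rank. For $n\ge8$, every such presentation of the component $|I|=1$ of $\mathcal{AC}(S_n)$ contains a relation of rank at least $n-5$.*

The largest possible rank in that component is $n-2$. Finally, we answer Question 3 in all finite irreducible types.

**Theorem E.** *Let $W$ be finite and irreducible. If $|S\setminus I|\le1$, then (R) presents the component of $I$ in $\mathcal{AC}$. If $|S\setminus I|\ge2$, the following are equivalent:*

1. *(R) presents the component of $I$;*
2. *every product of atoms starting at $I$ is core;*
3. *every atom $a(I,s)$ is a loop.*

In type $A$, therefore, (R) suffices exactly when there are at most two blocks or all blocks have the same size. It already fails in $S_4$.

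Besides (K1), (K2) and standard Coxeter theory, we use one NP-hardness theorem, stated in §5.

## 2. Preliminaries

**Lemma 1.** *If $I,J\subseteq M$ and $W_I,W_J$ are conjugate in $W_M$, then the $(I,J)$-coset containing $w_M$ lies in $\mathcal{AC}$.*

*Proof.* Put $I'=w_MIw_M$ and choose $y\in W_M$ with $W_{I'}y=yW_J$. The cosets $W_Iw_MW_{I'}$ and $W_{I'}yW_J$ are core, so they lie in $\mathcal{AC}$ by (K1). Their product has maximal element $w_M$. ∎

*Proof of Theorem A(1).* By Lemma 1, each $(I_{t-1},I_t)$-coset containing $w_{M_t}$ lies in $\mathcal{AC}$. Their product has maximal element $w_{M_1}*\cdots*w_{M_m}=\bar c=\bar p$. ∎

### Type $A$ as a sorting process

Until §7, $W=S_n$. A subset $J\subseteq S$ cuts the positions $1,\dots,n$ into consecutive blocks. A *state* $(u,J)$ is a permutation $u$ that is decreasing on each block of $J$. We also regard blocks as sets of entries.

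Right multiplication by an atom is the following *move*:

> Merge two adjacent blocks, sort their entries decreasingly, and cut the result into two blocks with the two sizes interchanged.

We say that the move takes place *at* the cut between the two blocks. A *run* is a sequence of moves. An $(I,J)$-coset with maximal element $w$ lies in $\mathcal{AC}$ exactly when some run leads from $(w_I,I)$ to $(w,J)$.

Entries $x<y$ are *inverted* if $y$ precedes $x$. Write $u\le u'$ if every pair inverted in $u$ is inverted in $u'$. Given the target $w$, write $x\prec y$ if $x<y$ and $x$ precedes $y$ in $w$. The antichains of $\prec$ are the decreasing subsequences of $w$, and its linear extensions are the permutations $u\le w$.

Moves never destroy an inversion. So **in a run ending at $w$, every permutation is a linear extension of $\prec$, and every block and every merged pair of blocks is an antichain.**

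**Lemma 2.** *The following changes of state can be achieved by runs.*

* **(M)** *Merge several consecutive blocks, sort them, and cut the result into blocks of the same sizes in any order.*
* **(T)** *Pass from $(u,J)$ to $(u',J')$, if $u\le u'$ and the two states have the same blocks as sets of entries.*

*Proof.* Two subsets of $M$ generate conjugate subgroups of $W_M$ exactly when they cut each block of $M$ into the same multiset of sizes. So (M) is Lemma 1.

For (T), if $u\ne u'$, then two adjacent blocks of $u$ occur in the opposite order in $u'$. Since $u\le u'$, all entries of the left block are smaller than all entries of the right block. The move therefore just swaps them, and the result is still $\le u'$. Repeat. ∎

A *prefix* of a state is the set of entries in its first few blocks. The *type* of the prefix is the multiset of sizes of these blocks.

Fix $x$. The *right front* is the cut just after the rightmost entry $\le x$. The *left front* is the cut just before the leftmost entry $>x$. Both are block boundaries, because blocks are decreasing.

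**Lemma 3.** *A move at the right front adds the following block to the prefix ending at that front, and adds the size of this block to its type. A move at the left front removes the preceding block from the prefix ending at that front, and removes its size from the type. For either front, all other moves preserve the prefix and its type.*

*Proof.* Suppose a move merges the block ending at the right front with a neighbour. After sorting, the last merged entry is $\le x$, so the new right front is at the end of the merged pair. Any other move happens entirely on one side of the front and does not displace it. This proves the claims for the right front. The left front is symmetric. ∎

## 3. Proof of Theorem A(2)

Put $w=\bar c=\bar p$, and call the blocks of $(w_K,K)$ *wires*. A move on blocks of sizes $a,b$ creates $ab$ inversions only if it swaps a block of smaller entries with a block of larger entries. So the reduced word for $c$ is a run in which every move swaps two adjacent wires $V<H$. Call it the *coarse run*, and draw it as a wiring diagram.

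By the description of conjugacy in Lemma 2, an $(I,J)$-refinement exists exactly when this diagram has a *labelling* of the following kind.

* Each segment of a wire, between consecutive crossings or endpoints, carries a multiset of positive integers whose sum is the size of the wire.
* At each crossing, the union of the two incoming multisets equals the union of the two outgoing multisets.
* The initial and final segments carry the block sizes prescribed by $I$ and $J$.

Suppose there is a run $R$ from $(w_I,I)$ to $(w,J)$. We construct a labelling. For a set $P$ that is a prefix at some time in $R$, let $\varphi(P)$ be its type at the last such time. Call the prefixes occurring in the coarse run *chambers*.

**Step 1: boundary values.** A prefix of the final coarse state is a prefix of $(w,J)$, and $\varphi$ gives its type there.

A prefix $P=\{1,\dots,x\}$ of the initial coarse state is a prefix of $(w_I,I)$. It remains a prefix of the same type until a move takes place at its end. Such a move puts an entry $>x$ before an entry $\le x$, after which $P$ is never a prefix again. So $\varphi(P)$ is its type in $(w_I,I)$.

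**Step 2: locating a crossing.** Let $V<H$ be wires inverted in $w$. In either run, consider the first move whose merged pair meets both $V$ and $H$.

Before this move, all of $V$ precedes all of $H$, so no block meets both. The merged pair is an antichain, and no three wires are pairwise inverted. Hence the left block lies in $V$ and the right block lies in $H$. The move therefore takes place at a cut directly after the rightmost entry of $V$ and directly before the leftmost entry of $H$.

Every other wire is $\prec$-comparable with $V$ or with $H$, and this determines its side of the cut. The prefix at the cut is thus
$$P=V\cup\bigcup\{X:\ X\text{ a wire with }X\prec V\text{ or }X\prec H\}$$
in both runs. After the move, an entry of $H$ precedes an entry of $V$, so $P$ is never a prefix again.

Every chamber either survives to the end or is destroyed at a crossing. So $\varphi$ is defined on all chambers.

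**Step 3: monotonicity.** With $V,H,P$ as in Step 2, we claim that
$$\varphi(P\setminus V)\subseteq\varphi(P)\subseteq\varphi(P\cup H).\tag{1}$$

By $321$-avoidance, $V$ is not inverted with any smaller wire. So the right front for $x=\max V$ always lies directly after the rightmost entry of $V$. By Step 2, at the last time in $R$ that $P$ is a prefix, it ends at this front.

In the coarse run, the crossing creates the chamber $P\cup H$, whose last wire is $V$. Since $V$ is never swapped with its left neighbour, it remains the last wire of this chamber as long as the chamber exists. So either $P\cup H$ is a prefix of $w$ ending in $V$, or it is destroyed by a later crossing of $V$ with some wire $H'$. In both cases, using Step 2 in the second, $P\cup H$ ends at the same right front at the last time that it is a prefix in $R$.

By Lemma 3, the prefix at the right front and its type only grow with time. This gives $\varphi(P)\subseteq\varphi(P\cup H)$. The other inclusion is symmetric, using the left front for $x=\min H-1$.

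**Step 4: the labelling.** Label the segment between adjacent chambers $Q\subset Q'$ by $\varphi(Q')-\varphi(Q)$. Every segment ends at a crossing or in the final state. By (1) and Step 1, its label is therefore a genuine multiset, and its sum is $|Q'|-|Q|$.

At the crossing of $V$ and $H$, the incoming labels and the outgoing labels both add up to $\varphi(P\cup H)-\varphi(P\setminus V)$. The boundary labels are correct by Step 1. ∎

We shall use the case of a **grid**. Here the wires are $V_1<\dots<V_k<H_1<\dots<H_h$, and
$$w=H_1\cdots H_h\,V_1\cdots V_k,$$
with each wire written decreasingly. The squashed permutation avoids $321$. Each *vertical* wire $V_t$ meets $H_1,\dots,H_h$ in this order. Each *horizontal* wire $H_t$ meets $V_k,\dots,V_1$ in this order.

## 4. Proof of Theorem B

Every state now has one block of size two, the *domino*, and all other blocks are singletons. Put $b=w(j)$ and $b'=w(j+1)$, so $b>b'$. Consider the conditions
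$$(\alpha)\quad b'\prec i,\qquad\qquad(\beta)\quad i+1\prec b.$$

If an element of $B$ is $\prec$ an element of $A$, then $(\alpha)$ holds, because $A$ has adjacent values and $B$ has adjacent positions. The opposite relation likewise gives $(\beta)$. Hence $A\cup B$ is an antichain exactly when neither condition holds. It is a $3412$ pattern exactly when both hold.

Let $X_A$ be the set of entries larger than $A$ and to its left, and $Z_A$ the set of entries smaller than $A$ and to its right. Define $X_B$ and $Z_B$ likewise. Condition (b) asks for $e\in X_A\cup Z_A$ and $e'\in X_B\cup Z_B$.

Let $w_0$ be the longest permutation. Two symmetries preserve both $\mathcal{AC}$ and the criterion.

* The map $\rho:w\mapsto w_0ww_0$ preserves the roles of $A$ and $B$. It exchanges $Q_1$ with $Q_2$, $(\alpha)$ with $(\beta)$, and $X$ with $Z$.
* The map $\tau:w\mapsto w_0w^{-1}w_0$ exchanges the roles of $A$ and $B$. It preserves the roles of $Q_1$, $Q_2$, $(\alpha)$, $(\beta)$, $X$ and $Z$.

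### Necessity

We claim that throughout a run, the entries $\ge i$ lying in or to the left of the domino contain an inverted pair. This holds initially. The set can shrink only when the domino moves left. Then three entries are sorted, the two largest form the domino, and the smallest is dropped. If the dropped entry is $\ge i$, the new domino is itself a suitable pair. This proves (a) for $Q_1$, and $\rho$ gives it for $Q_2$.

Since $A\neq B$, some move involves the domino. The first and last such moves merge antichains $A\cup\{e\}$ and $B\cup\{e'\}$.

Suppose $A\cup B$ is a $3412$ pattern and $e=e'$. By $\rho$ we may assume $e<i$. From the first of these moves onward, $i$ precedes $e$. By $(\alpha)$, $b'$ always precedes $i$. But just after the last of these moves, the entries $b,b',e$ occupy three consecutive positions, and none of them is $i$. This contradiction proves (b).

### Sufficiency

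Let $D\supseteq A$ be an antichain, and write ${\downarrow}D=\{v: v\prec d\text{ for some }d\in D\}$. Let $U\supseteq{\downarrow}D$ be an order ideal disjoint from $D$. Then
$$u(U,D)=(U\text{ increasing},\ D\text{ decreasing},\ \text{the rest increasing})$$
is a linear extension of $\prec$. By (T) and then (M), we can reach $u(U,D)$ with the domino on any two consecutive entries of $D$.

If $A\cup B$ is an antichain, take $D=A\cup B$ and $U={\downarrow}D$. Put the domino on $B$ and finish by (T).

Otherwise we may assume $(\alpha)$, by $\rho$. Then $Q_1$ contains neither $i$ nor $b'$. Call $A$ *blocked* if $\operatorname{pos}(i+1)<j$, and call $B$ *blocked* if $b>i+1$. These notions are exchanged by $\tau$. Both pairs are blocked exactly when $(\beta)$ holds.

**Claim 1.** *Assume $(\alpha)$ and that $B$ is not blocked. If $Q_1$ contains an inverted pair $C$ such that $A\cup C$ is an antichain, then $p\in\mathcal{AC}$.*

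*Proof.* The entries of $C$ are $\ge i+1\ge b$ and have positions $\le j$. So $D=A\cup C$ and $D'=B\cup C$ are both antichains, and $C$ consists of the two largest entries of each. Put $U=\{1,\dots,i-1\}\cup{\downarrow}C$ and $u=u(U,D)$. Let $u'$ be the linear extension
$$u'=({\downarrow}D'\text{ in the order of }w,\ D'\text{ decreasing},\ \text{the rest in the order of }w).$$
We have ${\downarrow}D'\subseteq U$, because $b\le i+1$ and $i$ lies to the right of $B$.

We check that $u\le u'$. Let $g>h$ be inverted in $u$. Then $h\notin U$, so $h\ge i$ and $h\notin{\downarrow}D'$. Also $g\in U\cup D$ and $g>i$, so there are two cases.

* If $g\in C\cup{\downarrow}C$, then $g\in D'\cup{\downarrow}D'$, so $g$ precedes $h$ in $u'$.
* If $g=i+1$, then $h=i$ lies in the last part of $u'$, so again $g$ precedes $h$.

Now reach $u$ with the domino on $C$. Pass to $u'$ by (T), move the domino to $B$ by (M), and pass to $w$ by (T). ∎

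**Claim 2.** *Assume $(\alpha)$, that $A$ is blocked, and that $Z_A\ne\varnothing$. Let $z=\max Z_A$. Obtain $w'$ from $w$ by renaming entries as follows:*
$$z\mapsto i,\qquad i\mapsto i+1,\qquad i+1\mapsto i-1,\qquad v\mapsto v-1\quad(z<v<i).$$
*If the $(\{s_i\},\{s_j\})$-coset of $w'$ lies in $\mathcal{AC}$, then so does $p$. Moreover, in $w'$:*

* *$(\alpha)$ holds, $A$ is not blocked, and $B$ is blocked exactly when it was before;*
* *$Q_1$ has lost only the entry $i+1$;*
* *if $B$ is blocked, then $X_B$ is unchanged and $Z_B$ retains all its entries other than $z$.*

*Proof.* In $w$, the entries $i+1,b,b',i,z$ are distinct and occur in this order. The renaming preserves the relative values of all entries other than $z,i,i+1$, and fixes those above $i+1$. The listed properties follow. It also follows that $s_i$ is a left descent and $s_j$ a right descent of $w'$.

By maximality of $z$, every $v$ with $z<v<i$ precedes $z$ in $w$. Hence
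$$w=s_z*s_{z+1}*\cdots*s_{i-2}*w_{\{s_{i-1},s_i\}}*w',$$
where the initial product is empty if $z=i-1$. Each factor $s_k$ can be replaced by $w_{\{s_k,s_i\}}=s_k*s_i$, because $s_i$ is a left descent of the product to its right. Lemma 1 now gives the first assertion. ∎

We finish by cases on the number of blocked pairs. The first two cases use only $(\alpha)$, an inverted pair in $Q_1$, and a third entry as in (b) for the blocked pair, if there is one.

*No pair is blocked.* The entries of $Q_1$ are $\ge i+1$ and have positions $\le j\le\operatorname{pos}(i+1)$. So Claim 1 applies to any inverted pair in $Q_1$.

*One pair is blocked.* By $\tau$, assume it is $A$. If there is $x\in X_A$, apply Claim 1 with $C=\{x,i+1\}$. Otherwise $Z_A\ne\varnothing$, and $i+1$ belongs to no inverted pair of $Q_1$. Claim 2 then reduces to the previous case.

*Both pairs are blocked.* Now $e\ne e'$, and both $(\alpha)$ and $(\beta)$ hold. By $\rho$ we may assume $e\in Z_A$.

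If there is $x\in X_B$, then $\{x,b\}$ remains an inverted pair in $Q_1$ after Claim 2, which reduces to the case of one blocked pair. So suppose $X_B=\varnothing$, whence $e'\in Z_B$. If $X_A\ne\varnothing$, then $\tau$ gives the situation just treated.

Finally, suppose $X_A=X_B=\varnothing$. Then $Z_B$ contains an entry other than $z=\max Z_A$. Indeed, $e'$ is one unless $e'=z$, and in that case $e<z<b'$ gives $e\in Z_B$. After Claim 2, only $B$ is blocked, $Z_B$ is nonempty, and $Q_1$ still contains an inverted pair. The previous case applies. ∎

## 5. Proof of Theorem C

**Membership in NP.** A run contains at most $\binom n2$ moves that change the permutation. A stretch of moves that leaves a permutation $u$ unchanged only reorders block sizes inside the maximal decreasing segments of $u$. By (M), every such reordering is achievable. So the moves that change the permutation, together with the intervening reorderings, form a certificate checkable in polynomial time.

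**The source problem.** In *three-colour tomography* we are given nonnegative integers $r_k(i)$ and $c_k(j)$, for $k\in\{1,2,3\}$, $1\le i\le R$ and $1\le j\le C$. They satisfy $\sum_kr_k(i)=C$ and $\sum_kc_k(j)=R$. We must decide whether an $R\times C$ array can be coloured so that colour $k$ occurs $r_k(i)$ times in row $i$ and $c_k(j)$ times in column $j$. This problem is NP-hard [DGM].

**Encoding symbols by labels.** Take seven symbols $\Gamma=\{0,1,2,3,1',2',3'\}$ and a bijection $\epsilon:\Gamma\to\{1,\dots,7\}$. Put
$$v_\gamma=8^8+8^{\epsilon(\gamma)},\qquad\Sigma=\{v_\gamma,\ v_\gamma+1:\gamma\in\Gamma\}.$$
A wire with *list* $T\subseteq\Gamma$ is a wire of size $1+\sum_{\gamma\in T}v_\gamma$.

This size is less than $(|T|+1)8^8$. So a partition of it into parts from $\Sigma$ has at most seven parts, and these add without carries in base $8$. Comparing digits shows that the only such partitions are
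$$\lambda(T,\gamma)=\{v_\gamma+1\}\cup\{v_\delta:\delta\in T\setminus\{\gamma\}\},\qquad\gamma\in T.$$
We say that a segment labelled $\lambda(T,\gamma)$ *carries* $\gamma$.

Consider a grid of such wires, with $I$ and $J$ prescribing an input and an output symbol on each wire. By conservation at crossings, all parts in any labelling lie in $\Sigma$. Conservation then says that two crossing wires either keep their symbols or exchange them. An exchange of distinct symbols requires both symbols to lie in both lists.

By Theorem A(2), the coset lies in $\mathcal{AC}$ exactly when such exchanges can turn the inputs into the outputs.

**The grid.** We list each family of wires in the order in which the other family meets them. The horizontal wires form groups $i=1,\dots,R$, each consisting of sources, then converters, then sinks. The vertical wires form groups $j=1,\dots,C$, each consisting of one carrier followed by counters. In the table, $k$ ranges over $1,2,3$.

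| Wire | Number in the group | List | Input | Output |
|---|---|---|---|---|
| $k$-source | $r_k(i)$ | $\{0,k\}$ | $k$ | $0$ |
| $k$-converter | $1$ | $\{k,k'\}$ | $k'$ | $k'$ |
| $k$-sink | $r_k(i)$ | $\{0,k'\}$ | $0$ | $k'$ |
| carrier | $1$ | $\Gamma$ | $0$ | $0$ |
| $k$-counter | $c_k(j)$ | $\{k,k'\}$ | $k'$ | $k$ |

There are $O(RC)$ wires, each of bounded size, so the construction takes polynomial time.

**From a colouring to a labelling.** If cell $(i,j)$ has colour $k$, let carrier $j$ make three exchanges in horizontal group $i$: with an unused $k$-source, with the $k$-converter, and with an unused $k$-sink. Its symbol changes as $0\to k\to k'\to0$. Let that converter then exchange with an unused $k$-counter of vertical group $j$. Make no other exchanges. Every source, sink and counter is used exactly once, and all outputs are correct.

**From a labelling to a colouring.** The list of a source or sink shares at most one symbol with the list of a counter. So sources and sinks exchange only with carriers.

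The $C$ sources of group $i$ enter with nonzero symbols and leave with $0$. By conservation, all $C$ carriers reach these sources carrying $0$, and exactly $r_k(i)$ of them leave carrying $k$. Colour cell $(i,j)$ by the symbol with which carrier $j$ leaves these sources. The row counts are then correct.

In the same way, all carriers reach the sinks of group $i$ carrying primed symbols. While passing the converters, a carrier of colour $k$ can exchange only with the $k$-converter. It must do so, giving up $k$ and receiving $k'$.

Let $N_k(j)$ be the number of cells of colour $k$ in the first $j$ columns. Within the first $j$ vertical groups, the $k$-converters receive the symbol $k$ from carriers exactly $N_k(j)$ times. They start with no copy of $k$, and the $k$-counters can obtain $k$ only from them. Hence
$$N_k(j)\ge c_k(1)+\dots+c_k(j).$$
Summed over $k$, both sides equal $jR$. So equality holds for all $k$ and $j$, and the column counts are correct. ∎

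## 6. Proof of Theorem D

Put $q=\operatorname{lcm}(a,b)$ and fix $m\ge0$. Take the grid with vertical wires $V_1,\dots,V_{m+2}$ and horizontal wires $H_1,H_2$. The wires $V_1,V_{m+2},H_1,H_2$ have size $q$, and the other $m$ wires have size $a$.

Let $I$ cut $H_1$ into blocks of size $b$ and every other wire into blocks of size $a$. Let $J$ do the same with $H_2$ in place of $H_1$. Let $p$ be the resulting $(I,J)$-coset.

**An invariant of words.** In any run for $p$, follow the left front for $x=n-q$, which lies just before the leftmost entry of $H_2$. By Lemma 3, its prefix changes by losing one block at a time. Call the sequence of sizes of the lost blocks the *trace* of the word.

Initially the prefix is $V_1\cup\dots\cup V_{m+2}\cup H_1$, and finally it is $H_1$. So the lost blocks partition the union of the vertical wires. Each lost block is an antichain, and hence lies in a single wire. The prefix is always an order ideal, so the wires are lost in the order $V_{m+2},\dots,V_1$.

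Comparing the initial and final types, the trace has $q/b$ terms equal to $b$ and $m+q/a$ terms equal to $a$. A wire of size $a$ contains no block of size $b$. If $q=\mu a+\nu b$ with $\mu\ge0$ and $\nu>0$, then $\nu b$ is a common multiple of $a$ and $b$, so $\mu=0$. Hence the trace is one of the two sequences
$$b^{\,q/b}\,a^{\,m+q/a},\qquad\qquad a^{\,m+q/a}\,b^{\,q/b}.\tag{2}$$

Both occur. Let $V$ be $V_{m+2}$ or $V_1$. Label the grid so that the parts $b$ travel along $H_1$ to $V$, along $V$ to $H_2$, and then along $H_2$. In the word built from this labelling in Theorem A(1), the parts $b$ are lost while $H_2$ crosses $V$.

**Changing the invariant.** Any presentation must connect these two words. So some single application of a defining relation, $FGF'\leftrightarrow FG'F'$, changes the trace of a word for $p$.

Since $G$ and $G'$ have the same value, the states after $FG$ and $FG'$ agree. So the portions of the trace contributed by $F$ and by $F'$ are the same in both words. But the sequences (2) differ in their first terms and in their last terms. Hence $F$ and $F'$ contribute nothing, and all $m+q/a+q/b$ losses occur in $G$.

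Each loss lowers the number of blocks before the front by one. So $G$ makes a move between the $k$th and $(k+1)$st blocks for at least $m+q/a+q/b$ values of $k$. For each such $k$, the middle set of the first such move contains the simple reflection at the $k$th cut of the starting object of $G$. Therefore
$$\operatorname{rank}G\ge m+q/a+q/b,$$
which is unbounded in $m$.

For $(a,b)=(1,2)$ we have $|I|=1$ and $n=m+8$, and the bound is $m+3=n-5$. ∎

## 7. Proof of Theorem E

If $|S\setminus I|=0$, there are no atoms. If $|S\setminus I|=1$, there is one atom $a$ at $I$. The relations reduce each nonempty word starting at $I$ to $a$ if $a$ is a loop, and to $a$ or $aa^{-1}$ otherwise. In the latter case the two words end at different objects. No nonempty word has the identity coset as its value. The same holds at every object of the component, so (R) suffices.

Now let $|S\setminus I|\ge2$.

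**(2) ⇒ (3).** If $a=[I,M,I']$ is not a loop, then $aa^{-1}$ is the $(I,I)$-coset containing $w_M$. It is not core, because $w_MIw_M\neq I$.

**(3) ⇒ (1) and (2).** This is the classical situation in which Lusztig [L] constructs a relative Coxeter group. The component has the single object $I$. By (K1) and (K2), it suffices to show that (R) transforms every word into a reduced word. By induction, consider a reduced word with value $p$, followed by $a=[I,M,I]$, where $M=I\cup\{s\}$.

If $s$ is a right descent of $\bar p$, then braid relations make the reduced word end in $a$. Now apply $aa=a$.

Otherwise, write $\bar p=w_Id=dw_I$, where $d$ is the minimal element of the core coset $p$. The element $d$ permutes the simple roots of $I$. So $d\alpha_s$ is not a root of $W_I$, and it has the same sign as $w_Id\alpha_s>0$. Thus $d$ is minimal in $dW_M$. It follows that $\bar p*w_M=dw_M$ has length $\ell(\bar p)+\ell(w_M)-\ell(w_I)$, so the extended word is reduced.

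**(1) ⇒ (3).** Suppose $a=a(I,s)=[I,M,I']$ is not a loop. Since $M\neq S$ and the Coxeter graph is connected, some $t\notin M$ is adjacent to the component of $s$ in $M$. That component also contains $w_Msw_M$. After interchanging $a$ and $a^{-1}$ if necessary, we are in one of two cases:

* **(i)** $a(I,t)$ is not a loop;
* **(ii)** both $a(I,t)$ and $a(I',t)$ are loops.

Put $b=a(I,t)$, $N=I\cup\{t\}$ and $K=M\cup N$. For $k\ge1$, let $\mathcal W_k$ be the set of words made of $2k$ nonempty *syllables* as follows. Each syllable goes from $I$ to $I$ and has a constant middle set, and these sets alternate $M,N,M,N,\dots$.

The sets $\mathcal W_k$ are disjoint, and $\mathcal W_k$ contains $(aa^{-1}bb^{-1})^k$. Each is closed under the two non-braid relations of (R), applied in either direction.

We claim that no braid relation applies to a word in $\mathcal W_k$. By (K2), a side of such a relation would be a reduced factor whose value contains $w_K$. Consecutive letters of a reduced word have different middle sets. So each interior letter of this factor is a whole syllable, and hence a loop. Since $a$ is not a loop, either the factor has two letters, or we are in case (ii) and the factor is $a^{-1}ba$.

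*Two letters.* Let $y$ be the product of the simple reflections along a shortest path from $t$ to $s$ in $K$. It has a unique reduced expression, which begins with $t$ and ends with $s$. Since $t\notin M$ and $s\notin N$, the subword property shows that $y$ is not below $w_M*w_N$ in the Bruhat order. So $w_M*w_N\ne w_K$. Taking inverses gives $w_N*w_M\ne w_K$.

*The factor $a^{-1}ba$.* This word goes from $I'$ to $I'$. Suppose it is reduced and its value contains $w_K$. By (K1) and (K2), the same coset has a reduced word of length three beginning with the loop $a(I',t)$. Its middle sets lie in $K$, and consecutive ones differ, so it is $a(I',t)\,a^{-1}b$. This word ends at $I\ne I'$, a contradiction.

The claim follows. So the category presented by (R) has infinitely many endomorphisms of $I$, whereas $\mathcal{AC}$ is finite. ∎

## 8. Concluding remarks

If a word has its value inside a standard parabolic subgroup $W_K$, then all its middle sets lie in $K$. The NP-hardness in Theorem C and the unboundedness in Theorem D therefore carry over to types $B$ and $D$ and to the classical affine families.

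Two questions remain open here: whether membership in $\mathcal{AC}$ is NP-complete for only two block sizes, and whether it is polynomial for each fixed $|I|\ge2$.

## References

[BH] B. Brink and R. B. Howlett, *Normalizers of parabolic subgroups in Coxeter groups*, Invent. Math. 136 (1999), 323–351.

[DG] M. Dyer and H. Gimenez, *Root systems, Tits cones and imaginary cones of Brink–Howlett groupoids*, arXiv:2606.12937.

[DGM] C. Dürr, F. Guiñez and M. Matamala, *Reconstructing 3-colored grids from horizontal and vertical projections is NP-hard*, arXiv:0904.3169.

[EK] B. Elias and H. Ko, *A singular Coxeter presentation*, arXiv:2105.08563.

[EKLP] B. Elias, H. Ko, N. Libedinsky and L. Patimo, *On reduced expressions for core double cosets*, arXiv:2402.08673.

[GHLY] O. Garnier, E. Heng, A. Licata and O. Yacobi, *Normalisers of parabolic subgroups of Artin–Tits groups and Tits cone intersections*, arXiv:2509.21915.

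[Ko] H. Ko, *An atomic Coxeter presentation*, arXiv:2312.16666.

[L] G. Lusztig, *Coxeter orbits and eigenspaces of Frobenius*, Invent. Math. 38 (1976), 101–159.
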